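\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem*{unnumberedcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TeichSpace}{\mathcal{T}}
\newcommand{\Energy}{\mathscr{E}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Simple lengths from the energy spectrum:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

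\begin{document}
\maketitle

\begin{abstract}
Slegers proved that the energy spectrum of a non-positively curved metric on a closed surface of genus at least two determines its simple length spectrum. We give an elementary proof. We stretch a collar of a simple closed curve by an explicit change of metric and show that the energy grows linearly, with slope half the squared length of the curve. The only inequality needed is that of Cauchy--Schwarz. The argument makes no assumption on curvature and applies to every Riemannian target and every homotopy class of maps. In particular it covers Kleinian surface groups and Hitchin representations.
\end{abstract}

\section{Introduction}
This paper is about recovering lengths of curves from Dirichlet energies. Fix a closed oriented surface $S$ of genus at least two and a continuous map $f$ from $S$ to a Riemannian manifold $(N,\rho)$. For each conformal structure on $S$, take the infimum of the energy over the homotopy class of $f$. The result is a function $\Energy$ on the Teichm\"uller space $\TeichSpace(S)$. Following \cite{Slegers} we call it the energy spectrum (see Section~\ref{sec:spectrum}).

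Toledo \cite{Toledo} showed that $\Energy$ is plurisubharmonic for compact targets of non-positive Hermitian curvature, and Labourie \cite{LabourieCrossRatios} showed that it is proper for targets that come from Hitchin representations. Slegers asked how much $\Energy$ remembers about the target. The main theorem of his paper, \cite[Theorem 3.3]{Slegers}, is the following.

\begin{unnumberedtheorem}[Theorem~\ref{thm:main}]
Two non-positively curved Riemannian metrics on $S$ that have the same energy spectrum, for $f=\id$, have the same simple length spectrum.
\end{unnumberedtheorem}

The original proof follows the energy along the orbit of a Dehn twist. It needs a length estimate for twisted curves, proved with CAT(0) geometry and Gromov hyperbolicity. It also needs Strebel differentials, and a slit construction of Riemann surfaces on which an inequality between extremal lengths is nearly sharp. If one stretches a collar instead of twisting it, the upper and lower bounds for the energy agree to leading order and all of these steps can be dropped. The outcome is a stronger statement.

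\begin{unnumberedtheorem}[Theorem~\ref{thm:formula}]
For each simple closed curve $\gamma\subset S$ there are points $X_t\in\TeichSpace(S)$, $t\geq 1$, such that for every Riemannian manifold $(N,\rho)$ and every continuous map $f\colon S\to N$,
\[
\ell_\rho(f\circ\gamma)^2=\lim_{t\to\infty}\frac{2\,\Energy(X_t)}{t}.
\]
\end{unnumberedtheorem}

That the energy on a long cylinder measures the length of its core is not a new idea. Tanigawa \cite[Theorem 3.4]{Tanigawa} grafts a flat cylinder into a hyperbolic surface along a geodesic, and computes the energy of the harmonic map back to that surface up to a bounded error. Her upper bound comes from collapsing the cylinder and her lower bound from Minsky's inequality \cite[Proposition 3.1]{Minsky}. Our two estimates follow this pattern. The lower one is the length--area argument behind Minsky's inequality, and the test map in the upper one is the untwisted map $k_0$ from the proof of \cite[Lemma 3.6]{Slegers}. The closest statement we know is due to Kim, Wan and Zhang \cite[Proposition 1.5]{KimWanZhang}. For coverings of a hyperbolic surface they determine the leading term of the energy along a Jenkins--Strebel ray: it is half the sum of the squared lengths of the core curves, weighted by the moduli of the cylinders. Together with the existence theorem for one-cylinder differentials, this gives the first theorem above for hyperbolic metrics.

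Our simplification lies in the choice of $X_t$. A grafting ray is built by surgery along a geodesic of the target, and a Jenkins--Strebel ray needs a holomorphic differential whose cylinders fill the surface. We take an arbitrary collar of $\gamma$ and change one coefficient of a smooth metric inside it. No extremal object has to exist, whether geodesic, quadratic differential or harmonic map, and both estimates can be read off from a single formula.

As the target is arbitrary, representations need no separate argument.

\begin{unnumberedcorollary}[Corollary~\ref{cor:representations}]
The energy spectrum of a Kleinian surface group or of a Hitchin representation determines the translation lengths of all simple closed curves.
\end{unnumberedcorollary}

The Kleinian case is \cite[Theorem 6.1]{Slegers}. The Hitchin case was expected, but not proved, in \cite[Section 7]{Slegers}.

\section{Prerequisites}
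Throughout, $S$ is as above and $(N,\rho)$ is a smooth Riemannian manifold without boundary. It need not be compact or complete.

\subsection{Teichm\"uller space and energy}
We regard $\TeichSpace(S)$ as the set of smooth Riemannian metrics on $S$, up to conformal rescaling and pullback by diffeomorphisms isotopic to the identity. The class of a metric $\sigma$ is written $[\sigma]$. A Lipschitz map $h\colon S\to N$ is differentiable almost everywhere, and its \emph{Dirichlet energy} is
\[
\mathcal{E}(h;\sigma)=\frac12\int_S\norm{dh}^2\vol_\sigma .
\]
Here $\norm{dh}^2=\norm{dh(e_1)}^2+\norm{dh(e_2)}^2$ for a $\sigma$-orthonormal frame $(e_1,e_2)$, with tangent vectors of $N$ measured by $\rho$. A conformal rescaling of $\sigma$ leaves the energy unchanged.

\subsection{Length of curves}\label{subsec:length}
Loops are parametrised by $\R/\Z$, and simple closed curves are taken to be smooth. For a loop $\alpha$ in $N$, let $\ell_\rho(\alpha)$ be the infimum of the lengths of the Lipschitz loops freely homotopic to $\alpha$. The \emph{simple length spectrum} of a metric $\rho$ on $S$ is the function $\gamma\mapsto\ell_\rho(\gamma)$ on the homotopy classes of simple closed curves.

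For every $L>\ell_\rho(\alpha)$ there is a smooth loop $c$, homotopic to $\alpha$, with $\norm{\dot c}\leq L$. Indeed, replacing short subarcs by geodesic segments gives a broken geodesic of length less than $L$ in the class of $\alpha$. Traverse it with speed at most $L$, pausing briefly and smoothly at each corner.

\subsection{Extension of maps}\label{subsec:extension}
Let $f\colon S\to N$ be continuous, let $A\subset S$ be a smoothly embedded closed annulus, and let $u\colon A\to N$ be a smooth map homotopic to $f|_A$. Then $u$ extends to a smooth map $S\to N$ homotopic to $f$. Indeed, the homotopy extension property \cite[Proposition 0.16]{Hatcher} gives a continuous extension homotopic to $f$, and by Whitney approximation \cite[Theorem 6.26]{Lee} this extension is homotopic, relative to $A$, to a smooth map.

\section{The energy spectrum}\label{sec:spectrum}
\begin{definition}
The energy spectrum of $(N,\rho)$ and a continuous map $f\colon S\to N$ is the function
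\[
\Energy\colon\TeichSpace(S)\to\R,\qquad \Energy([\sigma])=\inf_h\mathcal{E}(h;\sigma),
\]
where $h$ ranges over the Lipschitz maps homotopic to $f$.
\end{definition}
This is well defined because the energy is conformally invariant and satisfies $\mathcal{E}(h\circ\psi;\psi^*\sigma)=\mathcal{E}(h;\sigma)$ for every diffeomorphism $\psi$ of $S$.

\begin{theorem}[Slegers]\label{thm:main}
Two non-positively curved Riemannian metrics $\rho$ and $\rho'$ on $S$ that have the same energy spectrum, for $f=\id$, have the same simple length spectrum.
\end{theorem}

We deduce this from an explicit formula for the length.

\begin{theorem}\label{thm:formula}
For each simple closed curve $\gamma\subset S$ there are points $X_t\in\TeichSpace(S)$, $t\geq 1$, such that for every Riemannian manifold $(N,\rho)$ and every continuous map $f\colon S\to N$,
\[
\ell_\rho(f\circ\gamma)^2=\lim_{t\to\infty}\frac{2\,\Energy(X_t)}{t}.
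\]
\end{theorem}

To define $X_t$, choose a closed collar $A\cong[0,1]\times\R/\Z$ of $\gamma$, with coordinates $(x,y)$ such that $\gamma(y)=(\frac12,y)$. Using a partition of unity, choose a smooth metric $\sigma$ on $S$ that equals $dx^2+dy^2$ on $A$. For $t\geq1$ let $w_t\colon[0,1]\to[1,\infty)$ be a smooth function that equals $1$ near both endpoints and has $\int_0^1w_t\,dx=t$. Then
\[
\sigma_t=\begin{cases} w_t(x)^2\,dx^2+dy^2&\text{on }A,\\ \sigma&\text{on }S\setminus A\end{cases}
\]
is a smooth metric on $S$, and we put $X_t=[\sigma_t]$. None of these choices involves $N$, $\rho$ or $f$.

On $A$ the frame $(w_t^{-1}\partial_x,\partial_y)$ is $\sigma_t$-orthonormal and the area element is $w_t\,dx\,dy$. Every Lipschitz map $h\colon S\to N$ therefore satisfies
\begin{equation}\label{eq:energy}
2\,\mathcal{E}(h;\sigma_t)=\int_{S\setminus A}\norm{dh}^2\vol_\sigma
+\int_0^1\!\!\int_0^1\Bigl(\frac{\norm{\partial_xh}^2}{w_t}+w_t\norm{\partial_yh}^2\Bigr)\,dy\,dx .
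\end{equation}
The first integral does not depend on $t$. We abbreviate $\ell=\ell_\rho(f\circ\gamma)$.

\begin{lemma}\label{lem:upper}
For every $L>\ell$ there is a constant $C$ such that $2\,\Energy(X_t)\leq tL^2+C$ for all $t\geq 1$.
\end{lemma}
\begin{proof}
Take a smooth loop $c$ homotopic to $f\circ\gamma$ with $\norm{\dot c}\leq L$ (Section~\ref{subsec:length}). Since $A$ deformation retracts onto $\gamma$, the map $(x,y)\mapsto c(y)$ is homotopic to $f|_A$. So it extends to a smooth map $h\colon S\to N$ homotopic to $f$ (Section~\ref{subsec:extension}). On $A$ we have $\partial_xh=0$ and $\norm{\partial_yh}\leq L$. Hence \eqref{eq:energy} gives $2\,\mathcal{E}(h;\sigma_t)\leq C+tL^2$, where $C$ is the first integral in \eqref{eq:energy}.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $2\,\Energy(X_t)\geq t\ell^2$ for all $t\geq 1$.
\end{lemma}
\begin{proof}
Let $h$ be a Lipschitz map homotopic to $f$. Each loop $h(x,\cdot)$ is Lipschitz and homotopic to $f\circ\gamma$, so its length is at least $\ell$. Keeping only the last term of \eqref{eq:energy} and applying the Cauchy--Schwarz inequality, we get
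\[
2\,\mathcal{E}(h;\sigma_t)\geq\int_0^1w_t(x)\Bigl(\int_0^1\norm{\partial_yh}\,dy\Bigr)^2dx\geq t\ell^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, for every $L>\ell$ we have
\[
\ell^2\leq\frac{2\,\Energy(X_t)}{t}\leq L^2+\frac Ct ,
\]
with $C$ independent of $t$. Let $t\to\infty$ and then $L\to\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma$ be a simple closed curve. Apply Theorem~\ref{thm:formula}, with $f=\id$, to $(S,\rho)$ and to $(S,\rho')$. The points $X_t$ are the same in both cases and the energy spectra agree on them, so $\ell_\rho(\gamma)=\ell_{\rho'}(\gamma)$.
\end{proof}

\begin{remark}
The curvature hypothesis was not used. The formula also gives a one-sided statement: if the energy spectra of two metrics $\rho,\rho'$ on $S$ satisfy $\Energy\leq\Energy'$, then $\ell_\rho(\gamma)\leq\ell_{\rho'}(\gamma)$ for every simple closed curve $\gamma$.
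\end{remark}

\section{Kleinian surface groups and Hitchin representations}
Let $G$ be $\PSL(2,\C)$ or $\PSL(n,\R)$, and let $Y$ be the corresponding symmetric space, $\mathbb{H}^3$ or $\PSL(n,\R)/\PSO(n)$. Let $\theta\colon\pi_1(S)\to G$ be discrete and faithful. Kleinian surface groups have this property by definition, and Hitchin representations have it by a theorem of Labourie \cite{LabourieAnosov}.

As $\pi_1(S)$ is torsion free, $N=\theta(\pi_1(S))\backslash Y$ is a Riemannian manifold. As $Y$ is contractible, the maps $f\colon S\to N$ that have a $\theta$-equivariant lift form a single homotopy class. The energy spectrum of $\theta$ is by definition that of $N$ and this class.

\begin{corollary}\label{cor:representations}
The energy spectrum of a discrete and faithful representation $\theta\colon\pi_1(S)\to G$ determines the translation length $\inf_{p\in Y}d(p,\theta(\gamma)p)$ of every $\gamma\in\pi_1(S)$ that is represented by a simple closed curve.
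\end{corollary}
\begin{proof}
The loops in $N$ homotopic to $f\circ\gamma$ are the projections of the paths in $Y$ that join some point $p$ to $\theta(\gamma)p$. The infimum of their lengths is therefore the translation length, and Theorem~\ref{thm:formula} applies.
\end{proof}

Bridgeman and Canary \cite[Theorem 1.1]{BridgemanCanary} proved that these translation lengths determine a Kleinian surface group up to conjugacy in the full isometry group of $\mathbb{H}^3$. Hence so does its energy spectrum, which is \cite[Corollary 6.2]{Slegers}. The corresponding rigidity question for Hitchin representations, raised in \cite[Section 7]{Slegers}, is not addressed here.

\begin{thebibliography}{KWZ26}

\bibitem[BC17]{BridgemanCanary}
M.~Bridgeman and R.~D. Canary.
Simple length rigidity for Kleinian surface groups and applications.
\emph{Comment. Math. Helv.} 92 (2017), 715--750.

\bibitem[Hat02]{Hatcher}
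A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem[KWZ26]{KimWanZhang}
I.~Kim, X.~Wan and G.~Zhang.
Quasi-convexity of energy functions along Teichm\"uller geodesics.
Preprint, arXiv:2608.30752, 2026.

\bibitem[Lab06]{LabourieAnosov}
F.~Labourie.
Anosov flows, surface groups and curves in projective space.
\emph{Invent. Math.} 165 (2006), 51--114.

\bibitem[Lab08]{LabourieCrossRatios}
F.~Labourie.
Cross ratios, Anosov representations and the energy functional on Teichm\"uller space.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} 41 (2008), no.~3.

\bibitem[Lee13]{Lee}
J.~M. Lee.
\emph{Introduction to Smooth Manifolds}, second edition.
Graduate Texts in Mathematics 218, Springer, 2013.

\bibitem[Min92]{Minsky}
Y.~N. Minsky.
Harmonic maps, length, and energy in Teichm\"uller space.
\emph{J. Differential Geom.} 35 (1992), 151--217.

\bibitem[Sle21]{Slegers}
I.~Slegers.
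The energy spectrum of metrics on surfaces.
arXiv:2104.09450, 2021.

\bibitem[Tan97]{Tanigawa}
H.~Tanigawa.
Grafting, harmonic maps and projective structures on surfaces.
\emph{J. Differential Geom.} 47 (1997), 399--419.

\bibitem[Tol12]{Toledo}
D.~Toledo.
Hermitian curvature and plurisubharmonicity of energy on Teichm\"uller space.
\emph{Geom. Funct. Anal.} 22 (2012), 1015--1032.

\end{thebibliography}

\end{document}
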